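\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}

\title{A short proof of the good reduction criteria\\ for hyperbolic polycurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagamachi extended the good reduction criterion of Oda and Tamagawa from hyperbolic curves to hyperbolic polycurves. We give a short proof of his theorems, in which a polycurve and a prescribed system of its coverings are extended by the same induction.
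\end{abstract}

\tableofcontents

\section{Introduction}

Fix a discrete valuation ring $O_K$ with field of fractions $K$ and residual characteristic $p\geq 0$, a separable closure $K^{\sep}$, and an inertia subgroup $I_K$ of $G_K=\mathrm{Gal}(K^{\sep}/K)$. The letter $l$ always stands for a prime number different from $p$. The maximal pro-prime-to-$p$ and pro-$l$ quotients of a profinite group $G$ are written $G^{p'}$ and $G^l$. When $p=0$, every positive integer counts as prime to $p$. For a geometrically connected variety $X$ over $K$, put $\Delta_X=\pi_1(X_{K^{\sep}})$. The exact sequence
\[
1\to\Delta_X\to\pi_1(X)\to G_K\to 1
\]
gives an outer action of $G_K$ on $\Delta_X^{p'}$, and we are interested in the following condition:
\begin{description}
\item[(B)] The homomorphism $I_K\to\Out(\Delta_X^{p'})$ is trivial.
\end{description}

For an abelian variety, (B) characterizes good reduction, by Serre and Tate \cite{ST}. The same holds for hyperbolic curves, by Oda \cite{Oda} in the proper case and by Tamagawa \cite{Tam} in general. Nagamachi took up the question for hyperbolic polycurves, which are towers of families of hyperbolic curves (cf.\ Definition \ref{poly}). He first treated proper towers with sections by Tannakian methods \cite{Nag1}. He then proved the three theorems below, which carry the same numbers in \cite{Nag2}. They are surveyed in \cite{Nag3} and applied to the Shafarevich conjecture in \cite{NT}.

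\begin{thm}[Nagamachi]\label{proper}
For a proper hyperbolic polycurve $X$ over $K$ of maximum genus $g_X$, let (A) be the condition that $X$ is the generic fiber of a proper smooth $O_K$-scheme.
\begin{enumerate}
\item (A) $\Rightarrow$ (B) for every $p$.
\item (B) $\Rightarrow$ (A) when $p=0$.
\item (B) $\Rightarrow$ (A) when $\dim X=2$ and $p>2g_X+1$.
\item (A) holds when $p>2g_X+1$ and, for some $x\in X(K)$, the group $I_K$ acts trivially on $\Delta_X^{p'}$ through the section $s_x\colon G_K\to\pi_1(X)$ defined by $x$.
\end{enumerate}
\end{thm}

\begin{thm}[Nagamachi]\label{open}
For a hyperbolic polycurve $X$ over $K$ and a sequence of parameterizing morphisms $\cS$ of maximal first Betti number $b$, let (A) be the condition that $(X,\cS)$ has a model over $O_K$ in the sense of Definition \ref{poly}.
\begin{enumerate}
\item (A) $\Rightarrow$ (B) for every $p$.
\item (B) $\Rightarrow$ (A) when $p=0$.
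\item (B) $\Rightarrow$ (A) when $\dim X=2$ and $p>b+1$.
\end{enumerate}
\end{thm}

\begin{thm}[Nagamachi]\label{higher}
In the situation of Theorem \ref{open}, put
\[
f_b(3)=2^{b^2},\qquad f_b(m+1)=f_b(m)\cdot\bigl(2^{b^2f_b(m)^2}\bigr)^{f_b(m)}\quad(m\geq3).
\]
Then (B) $\Rightarrow$ (A) when $n=\dim X\geq3$ and $p>2^{bf_b(n)}$.
\end{thm}

Our purpose is to give a simpler proof of all these assertions. Every implication (B) $\Rightarrow$ (A) above will be a special case of the following statement.

\begin{thm}\label{uniform}
In the situation of Theorem \ref{open}, let $n=\dim X\geq1$, choose a prime $l\neq p$, and put
\[
d_1=1,\qquad d_{i+1}=d_i\cdot\#\GL_{bd_i}(\F_l).
\]
If $d_n$ is prime to $p$, then (B) $\Rightarrow$ (A).
\end{thm}

The only earlier proof of Theorems \ref{proper}--\ref{higher} known to us is that of \cite{Nag2}. Write $X\to Y$ for the top fibration. That proof extends $Y$ by induction, and then shows that the inertia group along the special fiber of the model of $Y$ lies in the image of a centralizer. This requires a specialization isomorphism for polycurves, and a center-free quotient of $\Delta_Y$ through which the monodromy of $X\to Y$ factors. The quotient is obtained in three different ways, for $p=0$, for $n=2$, and for $p\gg0$. In the last case one builds a Galois covering of $Y_{K^{\sep}}$ on which the pro-$l$ homotopy sequences of all the fibrations are exact, and proves that its Galois group has a faithful outer action \cite[Section 6]{Nag2}.

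Two changes make these steps unnecessary.
\begin{enumerate}
\item \underline{A stronger induction hypothesis}

Condition (B) provides a subgroup $C\subset\pi_1(X)$ which maps onto $I_K$ and acts trivially on $\Delta_X^{p'}$. We prove at the same time that $X$ has a model $\fX$, and that every sufficiently small quotient of $\pi_1(X)$ which kills $C$ is a quotient of $\pi_1(\fX)$. The monodromy of $X\to Y$ is a quotient of this kind for $Y$. It is therefore unramified by the induction hypothesis itself, and no specialization isomorphism for $Y$ is needed.

\item \underline{One fiber at a time}

To pass from $X$ to $Y$, we enlarge the given quotient by recording the action of $\pi_1(X)$ on one pro-$l$ group attached to the fiber, and divide by the image of the fiber group. Center-freeness is then needed only for quotients of the fundamental group of a curve, where it follows from the Riemann--Hurwitz formula. The same step serves in all characteristics and dimensions.
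\end{enumerate}

\begin{rem}
Several ideas are taken from \cite{Nag2}: reducing to the Oda--Tamagawa criterion along the tower, reading (B) in terms of centralizers, using center-free almost pro-$l$ quotients, and keeping their orders prime to $p$ by P.~Hall's theorem and a suitable choice of $l$. Our proof of Theorem \ref{proper}.4 is a condensed form of the one given there. For (A) $\Rightarrow$ (B) we adapt Grothendieck's specialization argument \cite[Expos\'e X]{SGA1}. No result of \cite{Nag1}, \cite{Nag2}, or \cite{Nag3} is used.
\end{rem}

Section \ref{curves} collects the facts about a single family of curves on which we rely. Section \ref{easy} defines polycurves and proves (A) $\Rightarrow$ (B). Section \ref{main} contains the induction and proves Theorem \ref{uniform}. Section \ref{bounds} compares its hypothesis with those of Theorems \ref{proper}--\ref{higher}, and Section \ref{point} proves Theorem \ref{proper}.4.

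\section{Review of hyperbolic curves}\label{curves}

Subgroups of profinite groups are closed and homomorphisms are continuous. Base points are chosen compatibly and usually omitted.

\begin{dfn}
A \emph{hyperbolic curve} over a connected scheme $Y$ is a $Y$-scheme $X=\overline X\setminus D$. Here $\overline X\to Y$ is a proper smooth family of geometrically connected curves of genus $g$, the divisor $D$ is finite \'etale of degree $r\geq0$ over $Y$, and $2g-2+r>0$. Its \emph{first Betti number} is $2g$ if $r=0$, and $2g+r-1$ otherwise.
\end{dfn}

We quote three known results.

\begin{prop}[{\cite[Expos\'e XIII, Section 4]{SGA1}, \cite[Proposition 2.7]{Stix}}]\label{homotopy}
Let $X\to Y$ be a hyperbolic curve over a connected noetherian $O_K$-scheme. Then $\pi_1(X)\to\pi_1(Y)$ is surjective. If $N$ is its kernel and $X_{\bar y}$ is the geometric fiber through the base point, then $\pi_1(X_{\bar y})^{p'}\to N^{p'}$ is an isomorphism.
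\end{prop}

In \cite{Stix} the divisor $D$ is a union of sections. This can be arranged by passing to a connected finite \'etale covering of $Y$, which changes neither $N$ nor $X_{\bar y}$.

\begin{prop}[{\cite{Oda}, \cite[Theorem 5.3]{Tam}}]\label{OT}
Let $X=\overline X\setminus D$ be a hyperbolic curve over a discrete valuation field, and $l$ a prime invertible in the valuation ring. If the outer action of inertia on $\Delta_X^l$ is trivial, then $(\overline X,D)$ extends to a hyperbolic curve over the valuation ring.
\end{prop}

\begin{prop}[{\cite{dJO}, \cite[Theorem A]{Moc}}]\label{stable}
Let $\mathcal M_{g,r}\subset\overline{\mathcal M}_{g,r}$ be the moduli stacks of smooth and of stable $r$-pointed curves of genus $g$, where $2g-2+r>0$. Let $E$ be a regular divisor on a regular noetherian scheme $Z$. A morphism $Z\setminus E\to\mathcal M_{g,r}$ extends to a morphism $Z\to\overline{\mathcal M}_{g,r}$ as soon as it does so at each generic point of $E$.
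\end{prop}

We use the last two results only through the following known consequence (cf.\ \cite{MB} and \cite[Remarks 2.11(c), (d)]{Stix}).

\begin{cor}\label{extend}
Let $\fY$ be a connected smooth $O_K$-scheme of finite type with generic fiber $Y$. Let $X\to Y$ be a hyperbolic curve and $N=\Ker(\pi_1(X)\to\pi_1(Y))$. If $\pi_1(Y)\to\Out(N^l)$ factors through $\pi_1(\fY)$, then $X$ extends to a hyperbolic curve over $\fY$.
\end{cor}

\begin{proof}
By Propositions \ref{homotopy} and \ref{OT}, the pair $(\overline X,D)$ has good reduction at each generic point $\xi$ of the special fiber of $\fY$. In particular $D\to Y$ is unramified at each $\xi$, so by Zariski--Nagata purity it is split by a finite \'etale Galois covering of $\fY$. Over a normal base an extension of $(\overline X,D)$ is unique up to unique isomorphism \cite{DM,Knu}, and it is polarized by its log canonical bundle. By Galois descent we may thus assume that $D$ is a union of sections. Proposition \ref{stable} now gives a morphism $\fY\to\overline{\mathcal M}_{g,r}$. The inverse image of the boundary is a divisor which avoids $Y$ and all the points $\xi$, so it is empty.
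\end{proof}

The second part of the next lemma is the well-known slimness of almost pro-$l$ surface groups (cf.\ \cite[Section 1]{MT}).

\begin{lem}\label{slim}
Let $F$ be the pro-$p'$ fundamental group of a hyperbolic curve with first Betti number at most $b$, over an algebraically closed field of characteristic $0$ or $p$. Let $U\subset F$ be an open normal subgroup, and put $M=F/\Ker(U\to U^l)$.
\begin{enumerate}
\item The group $U^l$ is topologically generated by at most $b\,[F:U]$ elements.
\item The centralizer of $U^l$ in $M$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
An open subgroup $V\subset F$ is the pro-$p'$ fundamental group of a tame covering of the curve. So the abelianization of $V^l$ is a free $\Z_l$-module, and by the Riemann--Hurwitz formula its rank is
\begin{equation}\label{RH}
\varepsilon+[F:V]\,(2g-2+r),
\end{equation}
where $\varepsilon=2$ if $r=0$ and $\varepsilon=1$ otherwise. This gives assertion 1.

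Let $z\in M$ centralize $U^l$. Take an open normal subgroup $W$ of $M$ contained in $U^l$, and put $W'=W\langle z\rangle$. Since $z$ centralizes $W$,
\[
H^1(W',\Q_l)=H^1(W,\Q_l)^{W'/W}=H^1(W,\Q_l).
\]
The group $\Ker(U\to U^l)$ has no nontrivial pro-$l$ quotient. Hence these spaces do not change when $W$ and $W'$ are replaced by their inverse images in $F$. As \eqref{RH} increases strictly with the index, $W'=W$. So $z$ lies in every such $W$, and $z=1$.
\end{proof}

\section{Necessity of the condition (B)}\label{easy}

In this section, we fix the terminology for polycurves, following \cite{Nag2}, and show that (A) implies (B).

\begin{dfn}\label{poly}
A \emph{hyperbolic polycurve} over a connected scheme $X_0$ is an $X_0$-scheme $X$ which admits a factorization
\[
\cS\colon X=X_n\to X_{n-1}\to\dots\to X_0
\]
into hyperbolic curves, called a \emph{sequence of parameterizing morphisms}. We allow $n=0$. The largest first Betti number of these curves is the \emph{maximal first Betti number} of $\cS$.

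Suppose that $X_0=\Spec K$. A \emph{model} of $(X,\cS)$ is a sequence of hyperbolic curves $\fX=\fX_n\to\dots\to\fX_0=\Spec O_K$ whose generic fiber is isomorphic to $\cS$. If $X$ is proper, then so are all the curves in $\cS$ and in any model. In this case the \emph{maximum genus} $g_X$ is the minimum, over all $\cS$, of the largest genus occurring in $\cS$.
\end{dfn}

\begin{lem}\label{special}
Suppose that $O_K$ is strictly henselian, with residue field $k$. Let $\fX$ be a connected proper $O_K$-scheme or a hyperbolic polycurve over $O_K$. Then $\fX_k$ is connected and $\pi_1(\fX_k)\to\pi_1(\fX)^{p'}$ is surjective.
\end{lem}

\begin{proof}
A connected proper scheme over a henselian noetherian local ring has connected special fiber, by Stein factorization. Applied to the connected \'etale coverings of $\fX$, this settles the proper case.

For a polycurve, connectedness is clear, and we use induction on the relative dimension. Let $\fX\to\fY$ be the top fibration. By Proposition \ref{homotopy}, the kernel of $\pi_1(\fX)^{p'}\to\pi_1(\fY)^{p'}$ is the image of the fundamental group of a geometric fiber, which we may take over a point of $\fY_k$. So the image of $\pi_1(\fX_k)$ contains this kernel. It also maps onto $\pi_1(\fY)^{p'}$, because $\pi_1(\fX_k)\to\pi_1(\fY_k)$ and $\pi_1(\fY_k)\to\pi_1(\fY)^{p'}$ are surjective.
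\end{proof}

\begin{proof}[Proofs of Theorems \ref{proper}.1 and \ref{open}.1]
Let $\fX$ be the scheme given by (A). We may assume that $O_K$ is strictly henselian. Then $I_K=G_K$, and the smooth $O_K$-scheme $\fX$ has a section $x$. We show that $G_K$ acts trivially on $\Delta_X^{p'}$ through $s_x$.

Let $H$ be a finite group of order prime to $p$. Homomorphisms $\Delta_X\to H$ correspond to isomorphism classes of \emph{pointed} $H$-torsors on $X_{K^{\sep}}$, that is, torsors trivialized along $x$. The action of $G_K$ corresponds to pull-back. It is thus enough to prove that $\sigma^*T\cong T$ for each pointed torsor $T$ and each $\sigma\in G_K$.

The pointed torsor $T$ is defined over a finite Galois extension $K'/K$, with valuation ring $O'$ and residue field $k'$. It is tamely ramified along the special fiber of $\fX_{O'}$. Enlarge $K'$ so that it contains a $\#H$-th root of the former uniformizer. By Abhyankar's lemma and Zariski--Nagata purity \cite[Expos\'e X, Section 3]{SGA1}, $T$ then extends to a pointed torsor $\fT$ on $\fX_{O'}$.

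The residue field of $O_K$ is separably closed, so $\sigma$ acts trivially on $k'$. Hence $\fT$ and $\sigma^*\fT$ restrict to the same pointed torsor on $\fX_{k'}$. The two corresponding homomorphisms $\pi_1(\fX_{O'})^{p'}\to H$ therefore agree, by Lemma \ref{special} over $O'$. So $\sigma^*\fT\cong\fT$.
\end{proof}

\section{Simultaneous extension of a polycurve and its coverings}\label{main}

In this section, we prove Theorem \ref{uniform}. Fix a prime $l\neq p$ and a positive integer $b$. Put
\[
e(d)=d\cdot\#\GL_{bd}(\F_l),
\]
and write $e^i$ for the $i$-th iterate of $e$.

\begin{dfn}
A profinite group is \emph{of level $d$} if it has an open normal pro-$l$ subgroup of index dividing $d$.
\end{dfn}

This property passes to subgroups and quotients. If $d$ is prime to $p$, then a group of level $d$ is pro-$p'$.

\begin{lem}\label{enlarge}
Let $X\to Y$ be a hyperbolic curve with first Betti number at most $b$ over a connected $K$-variety, and put $N=\Ker(\pi_1(X)\to\pi_1(Y))$. Let $\varphi\colon\pi_1(X)\to P$ be a homomorphism to a group of level $d$, where $d$ is prime to $p$. Then $\varphi$ factors through a surjection $\psi\colon\pi_1(X)\to Q$ with the following properties:
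\begin{enumerate}
\item[(a)] $Q$ is of level $e(d)$.
\item[(b)] $M=\psi(N)$ is a center-free pro-$p'$ group, and $M^l=N^l$.
\item[(c)] If $\varphi(\gamma)=1$ and $\psi(\gamma)$ centralizes $M$, then $\psi(\gamma)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
The restriction $\varphi|_N$ factors through $F=N^{p'}$, to which Lemma \ref{slim} applies by Proposition \ref{homotopy}. Choose an open normal pro-$l$ subgroup of $P$ of index dividing $d$, and let $U\subset F$ be its inverse image. Conjugation by $\pi_1(X)$ preserves $U$, and so defines $\alpha\colon\pi_1(X)\to\Aut(U^l)$. Let $Q$ be the image of
\[
\psi=(\varphi,\alpha)\colon\pi_1(X)\to P\times\Aut(U^l).
\]

By Lemma \ref{slim}.1, the Frattini quotient of $U^l$ is $\F_l^h$ with $h\leq bd$. The kernel of $\Aut(U^l)\to\GL_h(\F_l)$ is pro-$l$ by P.~Hall's theorem \cite[Proposition 5.5]{DDMS}. This proves (a).

Since $\varphi(U)$ is pro-$l$, the restriction $\psi|_N$ factors through $F/\Ker(U\to U^l)$. On this group $\alpha$ is injective, by Lemma \ref{slim}.2. Thus $M=F/\Ker(U\to U^l)$, compatibly with conjugation by $\pi_1(X)$. This description and Lemma \ref{slim}.2 give (b). Finally, if $\psi(\gamma)$ centralizes $M$, then $\gamma$ acts trivially on $U^l\subset M$, so $\alpha(\gamma)=1$. This proves (c).
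\end{proof}

\begin{prop}\label{induction}
Let $(X,\cS)$ be a hyperbolic polycurve of dimension $n\geq0$ over $K$, all of whose curves have first Betti number at most $b$. Let $C\subset\pi_1(X)$ be a subgroup with image $I_K$ in $G_K$ which acts trivially on $\Delta_X^{p'}$ by conjugation. Let $\varphi\colon\pi_1(X)\to P$ be a homomorphism to a group of level $d$ such that $\varphi(C)=1$. If $n\geq1$, assume that $e^{n-1}(d)$ is prime to $p$. Then $(X,\cS)$ has a model $\fX$ such that $\varphi$ factors through $\pi_1(\fX)$.
\end{prop}

\begin{proof}
For $n=0$, this holds because $\pi_1(\Spec O_K)$ is the quotient of $G_K$ by the normal closure of $I_K$. Let $n\geq1$, and let $X\to Y$ be the top fibration of $\cS$. The integer $d$ divides $e^{n-1}(d)$, so it is prime to $p$. Take $N$, $\psi$, $Q$, and $M$ as in Lemma \ref{enlarge}.

\medskip\noindent\emph{Step 1: $\psi(C)=1$.}
The group $\psi(\Delta_X)$ is pro-$p'$. Indeed, it equals $M$ if $n=1$, and $Q$ itself is pro-$p'$ if $n\geq2$, since $e(d)$ is then prime to $p$. So $\psi(\Delta_X)$ is a quotient of $\Delta_X^{p'}$, and $\psi(C)$ centralizes it. In particular $\psi(C)$ centralizes $M$, and (c) gives $\psi(C)=1$.

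\medskip\noindent\emph{Step 2: the base extends.}
The image $C_Y$ of $C$ in $\pi_1(Y)$ maps onto $I_K$. It acts trivially on $\Delta_Y^{p'}$, because $\Delta_X\to\Delta_Y$ is surjective. The homomorphism
\[
\bar\psi\colon\pi_1(Y)\to Q/M
\]
induced by $\psi$ kills $C_Y$ by Step 1, and its target is of level $e(d)$. By the induction hypothesis, the tower of $Y$ has a model $\fY$ such that $\bar\psi$ factors through $\pi_1(\fY)$.

\medskip\noindent\emph{Step 3: the curve extends.}
The outer action of $\pi_1(Y)$ on $N^l=M^l$ factors through $Q/M$, hence through $\pi_1(\fY)$. By Corollary \ref{extend}, $X\to Y$ extends to a hyperbolic curve $\fX\to\fY$.

\medskip\noindent\emph{Step 4: $\psi$ factors through $\pi_1(\fX)$.}
Since $\fX$ is normal, $\pi_1(X)\to\pi_1(\fX)$ is surjective. Let $\gamma$ be in its kernel. Then $\gamma$ is trivial in $\pi_1(\fY)$, so $\psi(\gamma)\in M$ by Step 2. The families $X\to Y$ and $\fX\to\fY$ have the same geometric fiber through the base point. Hence Proposition \ref{homotopy} shows that the $\pi_1(X)$-equivariant homomorphism
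\[
N^{p'}\to\Ker\bigl(\pi_1(\fX)\to\pi_1(\fY)\bigr)^{p'}
\]
is an isomorphism. So $\gamma$ acts trivially on $N^{p'}$, and therefore on its quotient $M$. Thus $\psi(\gamma)$ lies in the center of $M$, which is trivial.

\medskip
Since $\varphi$ factors through $\psi$, the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Let $C$ be the group of elements of $\pi_1(X)$ which lie over $I_K$ and act trivially on $\Delta_X^{p'}$. Condition (B) says that $C\to I_K$ is surjective. Apply Proposition \ref{induction} with $P=\{1\}$ and $d=1$, noting that $e^{n-1}(1)=d_n$.
\end{proof}

\section{The conditions on the residual characteristic}\label{bounds}

In this section, we deduce the implications (B) $\Rightarrow$ (A) from Theorem \ref{uniform}. All that is needed is the formula
\begin{equation}\label{order}
\#\GL_m(\F_l)=l^{m(m-1)/2}\prod_{j=1}^m(l^j-1).
\end{equation}

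\begin{proof}[Proofs of Theorems \ref{open}.2 and \ref{open}.3]
If $p=0$, the hypothesis of Theorem \ref{uniform} holds for every $l$. If $p>b+1$, use Dirichlet's theorem to choose a prime $l$ which is a primitive root modulo $p$. Its order modulo $p$ is $p-1>b$, so $d_2=\#\GL_b(\F_l)$ is prime to $p$ by \eqref{order}.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{proper}.2 and \ref{proper}.3]
Choose $\cS$ with maximal first Betti number $2g_X$ and apply Theorem \ref{open}. The resulting model is proper and smooth over $O_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Take $l=2$. We have $d_2\leq2^{b^2}$ and $d_{i+1}\leq d_i\cdot2^{b^2d_i^2}$, so $d_i\leq f_b(i+1)$ for all $i\geq2$. By \eqref{order}, each prime factor of $d_n=\prod_{i=1}^{n-1}\#\GL_{bd_i}(\F_2)$ is at most
\[
2^{bd_{n-1}}\leq2^{bf_b(n)}<p.\qedhere
\]
\end{proof}

\section{The case of a rational point}\label{point}

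In this section, we prove Theorem \ref{proper}.4. Since the polycurve is proper and has a point, Step 2 above can be replaced by a standard fact.

\begin{lem}\label{sp}
Let $\fY$ be a proper smooth $O_K$-scheme with geometrically connected fibers, $Y$ its generic fiber, and $y\in Y(K)$. A homomorphism $\theta$ from $\pi_1(Y)$ to a pro-$p'$ group which kills $s_y(I_K)$ factors through $\pi_1(\fY)$.
\end{lem}

\begin{proof}
We must show that the normalization of $\fY$ in each finite covering defined by $\theta$ is \'etale over $\fY$. This can be checked over the strict henselization of $O_K$, so we may assume that $O_K$ is strictly henselian. By Grothendieck's specialization theorem (\cite[Expos\'e X, 3.8 and 3.9]{SGA1}, \cite[Expos\'e XII, 5.9]{SGA4}), the homomorphism $q\colon\pi_1(Y)\to\pi_1(\fY)^{p'}$ induces an isomorphism $\Delta_Y^{p'}\cong\pi_1(\fY)^{p'}$. The point $y$ extends to a section of $\fY$, so $q$ kills $s_y(G_K)$. As $\pi_1(Y)=\Delta_Y\cdot s_y(G_K)$, we obtain
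\[
\Ker q=\Ker(\Delta_Y\to\Delta_Y^{p'})\cdot s_y(G_K)\subset\Ker\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}.4]
Put $b=2g_X$, and choose $\cS$ and $l$ as in Section \ref{bounds}, so that $e(1)=\#\GL_b(\F_l)$ is prime to $p$. Keeping $b$ and $l$ fixed, we show by induction on the length of $\cS$ that $(X,\cS)$ has a model. The case of length $0$ is trivial.

Let $X\to Y$ be the top fibration and $y$ the image of $x$. Then $s_y(I_K)$ acts trivially on $\Delta_Y^{p'}$, so the tower of $Y$ has a model $\fY$, which is proper and smooth. Apply Lemma \ref{enlarge} with $P=\{1\}$ and $d=1$. The group $Q$ is pro-$p'$, so $\psi(s_x(I_K))$ centralizes $\psi(\Delta_X)\supset M$ and is trivial by (c). By Lemma \ref{sp}, the induced homomorphism $\pi_1(Y)\to Q/M$ factors through $\pi_1(\fY)$. Hence so does the outer action on $N^l=M^l$, and Corollary \ref{extend} extends $X$ over $\fY$.
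\end{proof}

\begin{thebibliography}{DDMS}
\bibitem[DDMS]{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann, and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.
\bibitem[dJO]{dJO} A.~J.~de Jong and F.~Oort, \emph{On extending families of curves}, J. Algebraic Geom. 6 (1997), 545--562.
\bibitem[DM]{DM} P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.
\bibitem[Knu]{Knu} F.~Knudsen, \emph{The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.
\bibitem[MB]{MB} L.~Moret-Bailly, \emph{Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris S\'er. I 300 (1985), 489--492.
\bibitem[Moc]{Moc} S.~Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. 511 (1999), 43--71.
\bibitem[MT]{MT} S.~Mochizuki and A.~Tamagawa, \emph{The algebraic and anabelian geometry of configuration spaces}, Hokkaido Math. J. 37 (2008), 75--131.
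\bibitem[Nag1]{Nag1} I.~Nagamachi, \emph{On a good reduction criterion for proper polycurves with sections}, Hiroshima Math. J. 48 (2018), 223--251.
\bibitem[Nag2]{Nag2} I.~Nagamachi, \emph{Criteria for good reduction of hyperbolic polycurves}, arXiv:1801.08728.
\bibitem[Nag3]{Nag3} I.~Nagamachi, \emph{Good reduction of hyperbolic polycurves and their fundamental groups: A survey}, RIMS K\^oky\^uroku Bessatsu B86 (2021), 121--148.
\bibitem[NT]{NT} I.~Nagamachi and T.~Takamatsu, \emph{The Shafarevich conjecture and some extension theorems for proper hyperbolic polycurves}, arXiv:1911.01022.
\bibitem[Oda]{Oda} T.~Oda, \emph{A note on ramification of the Galois representation on the fundamental group of an algebraic curve}, J. Number Theory 34 (1990), 225--228; \emph{II}, ibid. 53 (1995), 342--355.
\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.
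\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.
\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.
\bibitem[Stix]{Stix} J.~Stix, \emph{A monodromy criterion for extending curves}, Int. Math. Res. Not. 2005, no.~29, 1787--1802; numbering as in arXiv:math/0408315.
\bibitem[Tam]{Tam} A.~Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. 109 (1997), 135--194.
\end{thebibliography}

\end{document}
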